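\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{subsection}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\sA}{\mathscr{A}}
\newcommand{\sB}{\mathscr{B}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\sHom}{\mathcal{H}\hspace{-1pt}\mathit{om}}
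\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\bc}{\mathrm{bc}}
\newcommand{\Mod}{\text{-}\mathsf{Mod}}
\newcommand{\QCoh}{\mathsf{QCoh}}

\begin{document}

\title{Linear Koszul duality -- A proof by one homotopy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this note we give a short proof of the linear Koszul duality of Mirkovi\'c and Riche, in its covariant, contravariant and regraded forms, for complexes of any finite length and in any characteristic. The covariant form is deduced from a single homotopy, which comes from a computation in one variable. No spectral sequence and no resolution of dg-modules is needed.
\end{abstract}

\maketitle

\section*{Introduction}

\subsection{Linear Koszul duality}

Let $\cX$ be a bounded complex of vector bundles on a scheme $X$. \emph{Linear Koszul duality} compares graded dg-modules over $\cT=\Sym(\cX)$ with those over $\cS=\Sym(\cX^\vee[-1])$; for a single vector space it is the correspondence of \cite{BGG}. Mirkovi\'c and Riche established it for complexes with two terms in \cite{MR1}, and for complexes of any finite length in \cite{MR2}. The main result of the latter paper has three forms \cite[Theorems 1.4.1, 1.6.1 and 1.7.1]{MR2}: a covariant equivalence given by explicit functors $\sA$ and $\sB$, a contravariant equivalence attached to a dualizing complex, and a regraded variant of the latter.

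The purpose of this note is to give a simpler proof of all three; see Theorems~\ref{thm:cov}, \ref{thm:contra} and~\ref{thm:regraded}. We obtain the same equivalences, under the same hypotheses on $X$, and we allow $\cX$ to have terms in positive degrees.

\subsection{The argument}

The proof in \cite{MR2} has three stages. The cohomology of a generalized Koszul complex is computed by induction on the length of $\cX$, with a spectral sequence at each step. A d\'evissage modelled on \cite[Appendix A]{Po} then reduces the two adjunction morphisms to this complex. Finally, Grothendieck--Serre duality is lifted to dg-modules by means of a comparison theorem between the derived categories of quasi-coherent and of arbitrary sheaves of dg-modules \cite[Proposition 3.3.2]{BR}.

We replace the first two stages by one identity. The differential $D$ of $\sA\sB(\cN)=\cS\otimes\cT^\vee\otimes\cN$ has five terms. Exactly one of them changes the polynomial degree in the factor $\cS$, and this term involves neither the differential of $\cX$ nor the dg-module structure of $\cN$. Locally, and modulo a copy of $\cN$, it has an obvious contraction $H$. Then
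\[
DH+HD=\id+(\text{an operator lowering the polynomial degree}).
\]
The right-hand side is invertible, so the counit is a quasi-isomorphism. The four other terms never have to be examined. The unit requires no computation, since $\sA$ detects acyclicity. As for the third stage, we use a duality functor which preserves quasi-coherence, so that the comparison theorem is not needed.

\subsection{Relation with earlier work}

The devices used here are classical; our contribution is to combine them so that the steps above disappear. Lemma~\ref{lem:adj} is the usual adjunction attached to a twisting cochain (see e.g.~\cite[\S 2]{Fl}). Splitting the counit and isolating one Koszul differential follows the pattern of the proof of \cite[Theorem 2.12.1]{BGS}. The use of a homotopy which is correct only up to lower order terms goes back to Cartan's treatment of the Weil algebra \cite{Ca}, and is an elementary form of homological perturbation. The closest argument we know is that of Tu \cite{Tu}, who applies the perturbation lemma to the cone of an adjunction morphism for the cobar construction. The finite filtration in Lemma~\ref{lem:detect} is the one used for exactness in \cite{Po,MR2}, and Lemma~\ref{lem:exact} can be found in \cite[\S 2.5]{EP}.

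For symmetric and exterior algebras with zero differential, in characteristic $0$, Alekseev and Meinrenken have another direct argument, by conjugation with an exponential \cite[Appendix B]{AM}. For an account of linear Koszul duality in derived algebraic geometry see \cite[\S 2.1]{Ch}. Hisamichi \cite{Hi} has recently treated ungraded modules and complexes of infinite length; his proof takes the first stage of \cite{MR2} as an input.

\subsection{Notation}

Tensor products, $\sHom$ and $\Sym$ are taken over $\cO_X$. A bigraded sheaf $\cM=\bigoplus\cM^i_j$ has a cohomological degree $i$, also written $|\cdot|$, and an internal degree $j$. Differentials have bidegree $(1,0)$, and the Koszul sign rule applies to the cohomological degree only. We put $(\cM\langle m\rangle)_j=\cM_{j-m}$. For bigraded sheaves $\sHom$ is the direct sum of the sheaves of bihomogeneous maps, and $\cM^\vee=\sHom(\cM,\cO_X)$. In the graded-symmetric algebra $\Sym$, odd generators have square zero.

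Let $\cA$ be a graded-commutative dg-algebra over $\cO_X$ with an internal grading. If $\cM$ is an $\cA$-dg-module and $\cF$ a complex of $\cO_X$-modules, then $\cA$ acts on $\sHom(\cM,\cF)$ by $(a\phi)(m)=(-1)^{|a||\phi|}\phi(am)$. Following \cite{MR2}, we write $\cC(\cA\Mod_-)$, respectively $\cC(\cA\Mod_+)$, for the category of bigraded quasi-coherent $\cA$-dg-modules with $\cM_j=0$ for $j\gg0$, respectively for $j\ll0$. No bound is imposed on the cohomological degree. The derived categories are denoted $\cD(\cA\Mod_\pm)$.

\section{Covariant linear Koszul duality}
\label{sec:cov}

\subsection{The functors}
\label{ss:functors}

Let $X$ be any scheme, and let $\cX$ be a bounded complex of locally free $\cO_X$-modules of finite rank, placed in internal degree $2$. Let $\cY$ be the bigraded sheaf $\cX^\vee[-1]$ with the differential $(dy)(x)=(-1)^{|y|}y(dx)$, and set
\[
\cT:=\Sym(\cX),\qquad \cS:=\Sym(\cY).
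\]
Both $\cS$ and $\cT^\vee$ live in internal degrees $0,-2,-4,\dots$. Each of their internal components is a bounded complex of locally free sheaves of finite rank, and $\cS_0=(\cT^\vee)_0=\cO_X$.

Locally, choose a homogeneous basis $x_1,\dots,x_r$ of $\cX$, and let $y_1,\dots,y_r$ be the dual basis of $\cY$, so that $|x_\alpha|+|y_\alpha|=1$. The element
\[
\theta:=\sum_\alpha y_\alpha\otimes x_\alpha
\]
is independent of the basis. It is therefore a global section of the graded-commutative dg-algebra $\cS\otimes\cT$, of bidegree $(1,0)$.

\begin{lem}
We have $\theta^2=0$ and $d(\theta)=0$.
\end{lem}

\begin{proof}
The summands of $\theta$ anticommute, and each has square zero because one of $x_\alpha,y_\alpha$ is odd. If $dx_\alpha=\sum_\beta c_{\beta\alpha}x_\beta$, then $dy_\beta=(-1)^{|y_\beta|}\sum_\alpha c_{\beta\alpha}y_\alpha$. The coefficient of $y_\alpha\otimes x_\beta$ in $d(\theta)$ is thus $\bigl((-1)^{|y_\beta|}+(-1)^{|y_\alpha|}\bigr)c_{\beta\alpha}$. This vanishes, since $c_{\beta\alpha}=0$ unless $|y_\alpha|=|y_\beta|+1$.
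\end{proof}

Consequently, adding the action of $\pm\theta$ to the differential of an $(\cS\otimes\cT)$-dg-module gives another such dg-module. We define
\begin{align*}
\sA&:\cC(\cT\Mod_-)\to\cC(\cS\Mod_-), & \sA(\cM)&:=(\cS\otimes\cM,\ d+\theta),\\
\sB&:\cC(\cS\Mod_-)\to\cC(\cT\Mod_-), & \sB(\cN)&:=(\cT^\vee\otimes\cN,\ d-\theta),
\end{align*}
where $d$ is the differential of the tensor product. Since $\theta$ commutes, in the graded sense, with all $(\cS\otimes\cT)$-linear maps, these functors respect homotopies, shifts and cones. They also commute with $\langle1\rangle$.

\begin{remark}
In both cases the action of $\theta$ is the operator called $d_2$ in \cite[\S 1.2]{MR2}. There, $\sB$ is defined with $d+\theta$. Multiplication by $(-1)^{\lfloor j/2\rfloor}$ on $\cT^\vee\otimes\cN_j$ is a natural isomorphism between the two versions.
\end{remark}

\subsection{Adjunction}

For $\cN$ in $\cC(\cS\Mod_-)$, define $e:\cT^\vee\otimes\cN\to\cN$ by $e(\phi\otimes n)=\phi(1)n$. This map is $\cS$-linear and commutes with $d$.

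\begin{lem}
\label{lem:adj}
The functor $\sA$ is left adjoint to $\sB$, and the counit $\varepsilon_\cN:\sA\sB(\cN)\to\cN$ sends $s\otimes\phi\otimes n$ to $\phi(1)\,sn$.
\end{lem}

\begin{proof}
As the internal degrees of $\cN$ are bounded above, $\cT^\vee\otimes\cN$ is the coinduced module $\sHom(\cT,\cN)$, and $e$ is evaluation at $1$. Hence, ignoring differentials, the following maps of bidegree $(0,0)$ are in natural bijection: $\cO_X$-linear maps $f:\cM\to\cN$; $\cS$-linear maps $f':\cS\otimes\cM\to\cN$; and $\cT$-linear maps $f'':\cM\to\cT^\vee\otimes\cN$. They are related by $f'(1\otimes m)=f(m)=ef''(m)$.

The map $df'-f'(d+\theta)$ is $\cS$-linear in the graded sense, so it vanishes if and only if it vanishes on $1\otimes\cM$. The map $(d-\theta)f''-f''d$ is $\cT$-linear in the graded sense, so it vanishes if and only if its composition with $e$ does. Both conditions read
\[
df(m)-f(dm)-\sum_\alpha y_\alpha f(x_\alpha m)=0 .
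\]
This gives the adjunction. The counit is the map $f'$ for which $f''=\id$, i.e.~$f=e$.
\end{proof}

\subsection{The homotopy}

In a tensor product $\cS\otimes\cF$, we say that the summand $\cS_{-2p}\otimes\cF$ has \emph{order} $p$. Consider $\cK:=\cS\otimes\cT^\vee$, equipped with the operator $\theta$ alone; the differential of $\cX$ plays no role in the next lemma. We have $\cK=\cO_X\oplus\cK_{<0}$, where $\cK_{<0}$ is the part of negative internal degree.

\begin{lem}
\label{lem:h}
Assume that $\cX$ has a homogeneous basis $x_1,\dots,x_r$. Then $\cK_{<0}$ has an $\cO_X$-linear endomorphism $h$ of bidegree $(-1,0)$ which lowers the order by $1$ and satisfies $\theta h+h\theta=\id$.
\end{lem}

\begin{proof}
Suppose that $r=1$, and let $(\phi_b)$ be the basis of $\cT^\vee$ dual to the basis of nonzero powers $(x^b)$. For $w>0$ the sheaf $\cK_{-2w}$ is free of rank $2$, and $\theta$ sends one basis vector to the other, up to sign:
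\[
1\otimes\phi_w\mapsto\pm\, y\otimes\phi_{w-1}\quad(x\text{ even}),\qquad
y^{w-1}\otimes\phi_1\mapsto\pm\, y^w\otimes\phi_0\quad(x\text{ odd}).
\]
Let $h$ reverse this arrow and kill its source.

In general $(\cK,\theta)$ is the tensor product of the complexes $\cK(\alpha)$ attached in this way to the individual $x_\alpha$. Sorting by the first factor of negative internal degree, we obtain a decomposition of complexes
\[
\cK_{<0}=\bigoplus_{\alpha=1}^r\ \cK(\alpha)_{<0}\otimes\cK(\alpha+1)\otimes\cdots\otimes\cK(r).
\]
On each summand, apply the homotopy just constructed to the first factor.
\end{proof}

\begin{prop}
\label{prop:counit}
For every $\cN$ in $\cC(\cS\Mod_-)$, the counit $\varepsilon_\cN$ is a quasi-isomorphism.
\end{prop}

\begin{proof}
The assertion is local, so we may assume that $\cX$ has a homogeneous basis. The differential of $\sA\sB(\cN)=\cK\otimes\cN$ is
\[
D=\theta\otimes\id_\cN+\delta,
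\]
where $\delta$ is the differential of the ordinary tensor product of the complexes $\cS$ and $\sB(\cN)$. In particular $\delta$ preserves the order.

The $x_\alpha$ annihilate $(\cT^\vee)_0$. Hence the subsheaf $\cK_0\otimes\cN=\cN$ is killed by $\theta\otimes\id_\cN$, and $\delta$ restricts on it to $d_\cN$. As $\varepsilon_\cN$ is the identity on this subcomplex, it suffices to show that the quotient complex $\cK_{<0}\otimes\cN$ is acyclic.

On this quotient put $H:=h\otimes\id_\cN$. By Lemma~\ref{lem:h},
\[
DH+HD=\id+\nu,\qquad\text{where }\nu:=\delta H+H\delta.
\]
The operator $\nu$ lowers the order by $1$, and orders are nonnegative. So the series $\sum_{k\geq0}(-\nu)^k$ is finite on the summand of each order, and defines an inverse of $\id+\nu$. Thus $DH+HD$ is an automorphism of our complex. It induces zero on cohomology, so the cohomology vanishes.
\end{proof}

\begin{remark}
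For $\cN=\cO_X$ this recovers the computation of the cohomology of the generalized Koszul complex $\sA(\cT^\vee)$ in \cite[Proposition 1.3.1]{MR2}.
\end{remark}

\subsection{The equivalence}

For every $j\in\Z$ we have
\begin{equation}
\label{eqn:pieces}
\sA(\cM)_j=\bigoplus_{p\geq0}\cS_{-2p}\otimes\cM_{j+2p},\qquad
\sB(\cN)_j=\bigoplus_{p\geq0}(\cT^\vee)_{-2p}\otimes\cN_{j+2p}.
\end{equation}
These sums are finite. The operator $d$ preserves $p$, while $\theta$ raises $p$ in the first sum and lowers it in the second. Each of the two complexes therefore has a finite filtration whose subquotients are the displayed tensor products, with their ordinary differentials.

\begin{lem}
\label{lem:detect}
The functors $\sA$ and $\sB$ preserve acyclicity. Conversely, if $\cM$ is in $\cC(\cT\Mod_-)$ and $\sA(\cM)$ is acyclic, then $\cM$ is acyclic.
\end{lem}

\begin{proof}
Tensoring with a bounded complex of locally free sheaves preserves acyclicity, so the first claim follows from the filtrations. If $\cM$ is not acyclic, let $j$ be the largest integer such that $\cM_j$ is not acyclic. The terms with $p\geq1$ then form an acyclic subcomplex of $\sA(\cM)_j$, with quotient $\cM_j$. Hence $\sA(\cM)_j$ is not acyclic.
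\end{proof}

We can now prove the first form of the duality.

\begin{thm}
\label{thm:cov}
The functors $\sA$ and $\sB$ preserve quasi-isomorphisms, and induce mutually quasi-inverse equivalences of triangulated categories
\[
\overline{\sA}:\cD(\cT\Mod_-)\xrightarrow{\sim}\cD(\cS\Mod_-),\qquad
\overline{\sB}:\cD(\cS\Mod_-)\xrightarrow{\sim}\cD(\cT\Mod_-).
\]
\end{thm}

\begin{proof}
By Lemma~\ref{lem:detect} applied to cones, both functors preserve quasi-isomorphisms, and $\sA$ reflects them. The counit is a quasi-isomorphism by Proposition~\ref{prop:counit}. The unit $\eta_\cM:\cM\to\sB\sA(\cM)$ satisfies $\varepsilon_{\sA(\cM)}\circ\sA(\eta_\cM)=\id$. Hence $\sA(\eta_\cM)$ is a quasi-isomorphism, and so is $\eta_\cM$.
\end{proof}

\begin{remark}
Like the proof in \cite{MR2}, this one applies without change to arbitrary sheaves of dg-modules on a commutative ringed space.
\end{remark}

\section{Contravariant linear Koszul duality}

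\subsection{Reminder on dualizing complexes}

In this section $X$ is \emph{nice} in the sense of \cite{MR2}: it is a separated Noetherian scheme of finite Krull dimension which has a dualizing complex $\Omega$. We represent $\Omega$ by a bounded complex $\cI$ of quasi-coherent injective $\cO_X$-modules (see \cite[pp.~257--258]{H}). We will use two classical facts about ordinary complexes of sheaves.
\begin{itemize}
\item[(F1)] A complex in $\QCoh(X)$ with bounded coherent cohomology is linked, by quasi-isomorphisms of complexes in $\QCoh(X)$, to a bounded complex of coherent sheaves \cite[Expos\'e II, Proposition 2.2.2]{SGA6}.
\item[(F2)] If $\cF$ is a bounded complex of coherent sheaves, then $\sHom(\cF,\cI)$ has quasi-coherent terms and bounded coherent cohomology, and the evaluation map $\cF\to\sHom(\sHom(\cF,\cI),\cI)$ is a quasi-isomorphism \cite[p.~257 and Proposition V.2.1]{H}.
\end{itemize}
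We write $\cD^\bc(\cA\Mod_\pm)$ for the full subcategory of $\cD(\cA\Mod_\pm)$ formed by the $\cM$ such that every $\cM_j$ has bounded coherent cohomology.

\subsection{Duality for quasi-coherent dg-modules}

Let $Q$ be the coherator, i.e.~the right adjoint to the inclusion of $\QCoh(X)$ in the category of all $\cO_X$-modules \cite[Lemma B.12]{TT}. The natural map $Q\cG\to\cG$ is an isomorphism when $\cG$ is quasi-coherent.

\begin{lem}
\label{lem:exact}
If $\cJ$ is a quasi-coherent injective $\cO_X$-module, then $Q\sHom(-,\cJ)$ is exact on $\QCoh(X)$.
\end{lem}

\begin{proof}
Cover $X$ by finitely many affine open subschemes $u:U\hookrightarrow X$, and embed each $\cJ(U)$ in an injective $\cO_X(U)$-module $E$. Then $\cJ$ embeds in the direct sum of the sheaves $u_*\widetilde E$, and this embedding splits. So it is enough to treat $u_*\widetilde E$ in place of $\cJ$. Put $A=\cO_X(U)$. For quasi-coherent $\cF$ and $\cG$ we have
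\[
\Hom\bigl(\cG,\sHom(\cF,u_*\widetilde E)\bigr)=\Hom(\cG\otimes\cF,u_*\widetilde E)=\Hom_A\bigl(\cG(U),\Hom_A(\cF(U),E)\bigr).
\]
Hence $Q\sHom(\cF,u_*\widetilde E)=u_*\bigl(\Hom_A(\cF(U),E)^\sim\bigr)$. This is exact in $\cF$, because $E$ is injective and $u$ is affine ($X$ being separated).
\end{proof}

For a quasi-coherent $\cT$-dg-module $\cM$, apply $Q$ in each bidegree to define
\[
\bD(\cM):=Q\sHom(\cM,\cI),\qquad c_\cM:\bD(\cM)\to\sHom(\cM,\cI).
\]
Every map from a quasi-coherent sheaf to $\sHom(\cM,\cI)^i_j$ lifts uniquely along $c_\cM$. Since $\cT$ is quasi-coherent, it follows that $\bD(\cM)$ has a unique $\cT$-dg-module structure for which $c_\cM$ is a morphism, and that morphisms from quasi-coherent $\cT$-dg-modules lift uniquely along $c_\cM$. In particular the composition
\[
\cM\to\sHom(\sHom(\cM,\cI),\cI)\to\sHom(\bD(\cM),\cI)
\]
lifts to a natural morphism of $\cT$-dg-modules $b_\cM:\cM\to\bD\bD(\cM)$.

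\begin{prop}
\label{prop:duality}
The functor $\bD$ induces an equivalence of triangulated categories
\[
\bD:\cD^\bc(\cT\Mod_+)\xrightarrow{\sim}\cD^\bc(\cT\Mod_-)^\op,
\]
and $c_\cM$ is a quasi-isomorphism for $\cM$ in $\cD^\bc(\cT\Mod_\pm)$.
\end{prop}

\begin{proof}
Since $\cI$ is a bounded complex of injectives, $\sHom(-,\cI)$ preserves acyclicity, and so does $\bD$ by Lemma~\ref{lem:exact}. Both functors take cones to shifted cones, hence preserve quasi-isomorphisms.

On underlying complexes, $\bD$, $b$ and $c$ do not involve the $\cT$-action, and are computed in each internal degree separately: $\bD(\cM)_j=\bD(\cM_{-j})$. Thus $\bD$ exchanges the conditions $+$ and $-$, and it remains to prove the following for a complex $\cF$ in $\QCoh(X)$ with bounded coherent cohomology:
\begin{itemize}
\item[(a)] $c_\cF$ is a quasi-isomorphism, and $\bD(\cF)$ has bounded coherent cohomology;
\item[(b)] $b_\cF$ is a quasi-isomorphism.
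\end{itemize}
In proving either claim we may assume, by (F1), that $\cF$ is a bounded complex of coherent sheaves. Then (F2) shows that $c_\cF$ is an isomorphism, and gives (a). It also shows that $c_{\bD(\cF)}\circ b_\cF$, which is the evaluation map, is a quasi-isomorphism. Applying (a) to $\bD(\cF)$ we obtain (b).
\end{proof}

\begin{remark}
The functor $\mathbf{D}^\cT_\Omega$ of \cite[\S\S 1.5--1.6]{MR2} is defined by factoring $\sHom(-,\cI)$ through the derived category of quasi-coherent dg-modules. The quasi-isomorphism $c$ exhibits $\bD$ as this factorization, so the equivalences below are those of \cite{MR2}.
\end{remark}

\subsection{The equivalence}

The second form of the duality is now immediate.

\begin{thm}
\label{thm:contra}
For a nice scheme $X$ and a dualizing complex $\Omega$, the functor $K_\Omega:=\overline{\sA}\circ\bD$ is an equivalence of triangulated categories
\[
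K_\Omega:\cD^\bc(\cT\Mod_+)\xrightarrow{\sim}\cD^\bc(\cS\Mod_-)^\op,
\]
and $K_\Omega(\cM[n]\langle m\rangle)\cong K_\Omega(\cM)[-n]\langle-m\rangle$ naturally in $\cM$.
\end{thm}

\begin{proof}
Complexes with bounded coherent cohomology are stable under extensions, and under tensoring with bounded complexes of locally free sheaves of finite rank. By the filtrations of \eqref{eqn:pieces}, both equivalences of Theorem~\ref{thm:cov} therefore preserve the subcategories $\cD^\bc$, and restrict to equivalences between them. Now apply Proposition~\ref{prop:duality}. The last formula holds because $\bD$ reverses both shifts and $\sA$ commutes with them.
\end{proof}

\subsection{Regrading}

Let $\cR:=\Sym(\cY[2])$, and put $\xi(\cN)^i_j:=\cN^{i-j}_j$. As $\cS$ lives in even internal degrees, this change of grading preserves the parity of its sections, and turns $\cS$ into $\cR$. Keeping the action and the differential, we obtain an isomorphism of categories $\xi:\cC(\cS\Mod_-)\to\cC(\cR\Mod_-)$. This gives the third form of the duality.

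\begin{thm}
\label{thm:regraded}
For a nice scheme $X$ and a dualizing complex $\Omega$, the functor $\kappa_\Omega:=\xi\circ K_\Omega$ is an equivalence of triangulated categories
\[
\kappa_\Omega:\cD^\bc(\cT\Mod_+)\xrightarrow{\sim}\cD^\bc(\cR\Mod_-)^\op,
\]
and $\kappa_\Omega(\cM[n]\langle m\rangle)\cong\kappa_\Omega(\cM)[-n+m]\langle-m\rangle$ naturally in $\cM$.
\end{thm}

\begin{proof}
The functor $\xi$ only renumbers the terms of each complex $\cN_j$. So $\xi$ and its inverse respect $[1]$, cones, quasi-isomorphisms and the condition $\bc$. The dg-modules $\xi(\cN\langle-m\rangle)$ and $\xi(\cN)[m]\langle-m\rangle$ both have $\cN^{i-j}_{j+m}$ in bidegree $(i,j)$, and multiplication by $(-1)^{mi}$ on this component is an isomorphism between them. Both assertions now follow from Theorem~\ref{thm:contra}.
\end{proof}

\end{document}
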